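\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}[section]

\def\bR{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\ve{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Gradient estimates by mollification]{Gradient estimates for Stokes systems with partially Dini mean oscillation coefficients: a proof by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Choi and Dong on the stationary Stokes system. If the $L^1$-mean oscillations of the coefficients and data in all variables but one satisfy the Dini condition, then the velocity gradient and the pressure are bounded, while the tangential derivatives and the normal flux are continuous. The proof uses the $L^2$ energy estimate and a tangential mollification. It needs no weak type-$(1,1)$ estimate, no Campanato iteration, and no $L^q$ theory. It applies directly to $W^{1,1}$ solutions, and it treats the ball and the half ball at once.
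\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the regularity of weak solutions to the Stokes system
\begin{equation}\label{stokes}
\left\{
\begin{aligned}
D_\alpha(A^{\alpha\beta}D_\beta u)+\nabla p&=D_\alpha f_\alpha,\\
\Div u&=g
\end{aligned}
\right.
\end{equation}
in a ball or a half ball of $\bR^d$, $d\ge2$. Repeated indices are summed from $1$ to $d$ unless a range is shown. The coefficients are bounded and strongly elliptic, and they may depend on $x_1$ in an arbitrary measurable way. In the remaining variables $x'=(x_2,\ldots,x_d)$, which we call tangential, the $L^1$-mean oscillations of the coefficients and data are assumed to satisfy the Dini condition.

Choi and Dong \cite[Theorem 2.2]{CD} proved that, if $f_1$ and $g$ are also bounded, then $Du$ and $p$ are locally bounded and
$$
Q:=(\hat U,D_2u,\ldots,D_du),\qquad \hat U:=A^{1\beta}D_\beta u+pe_1-f_1,
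$$
is continuous. They also proved that $Q$ is H\"older continuous when the coefficients and data are H\"older continuous in $x'$. Our purpose is to give a simpler proof of this theorem. The same proof yields its extensions to $W^{1,1}$ solutions and to the half ball, which are obtained in \cite{CD} by separate arguments.

For elliptic equations, $C^1$ regularity under a Dini condition on the $L^1$-mean oscillation is due to Dong and S.~Kim \cite{DK17}, following work of Li \cite{Li}; see \cite{DEK} for the boundary case. The use of $Q$ for coefficients that are rough in one variable goes back to Chipot, Kinderlehrer, and Vergara-Caffarelli \cite{CKV}. It was developed by Dong \cite{D12} and, for Stokes systems, by Dong and D.~Kim \cite{DKs,DKw}.

The proofs known to us under the $L^1$ hypothesis, including the later ones in \cite{CD2,CDX,DX}, follow the scheme of \cite{DK17}. In \cite{CD}, a weak type-$(1,1)$ estimate is first proved for coefficients depending only on $x_1$, by means of a Calder\'on--Zygmund decomposition. It is used in a Campanato iteration for the $L^{1/2}$-mean oscillation of $Q$, and the iteration is summed with the help of auxiliary Dini moduli. The resulting a priori estimate is then transferred to weak solutions through $W^{1,q}$ solvability.

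We use instead the mollification method of Trudinger \cite{Tr}. Dong and S.~Kim \cite{DK11,DKr} combined a tangential version of this method with an idea of Safonov to prove partial Schauder estimates, and their argument is the closest to ours. Let $S_r$ denote mollification in $x'$ at scale $r$, and let $\Phi(r)=r\|D_{x'}S_rQ\|_{L^\infty}$. Leaving the domains aside, we show that for each $L\ge2$ there are $K$ and $C$ such that
\begin{equation}\label{idea}
\Phi(r)\le \frac{\Phi(r)+\Phi(Lr)}{L}+C\big(\omega_A(Kr)\|(Du,p)\|_{L^\infty}+\omega_F(Kr)\big),
\end{equation}
where $\omega_A$ and $\omega_F$ are the mean oscillations of the coefficients and the data. Since $dr/r$ is invariant under dilations, integrating \eqref{idea} bounds $\int_0\Phi(r)\,dr/r$. This integral is a tangential Besov seminorm of type $B^0_{\infty,1}$, and it controls the uniform convergence of $S_rQ$ to $Q$.

Two further observations make the method work under the hypotheses of \cite{CD}. First, after tangential mollification, $L^1$ data are singular only in $x_1$. Two explicit integrations in $x_1$ then make them bounded, so that the energy estimate applies (Lemma \ref{Lone}). This replaces the weak type estimate. Second, our a priori estimate involves the solution only through a very weak norm. By duality, the same estimate shows that the error made in smoothing the coefficients tends to zero in that norm. This replaces the $W^{1,q}$ theory. The idea of treating $W^{1,1}$ solutions by duality is taken from Brezis \cite{Br}, as it is in \cite{CD}. Beyond basic facts on Sobolev spaces, we quote only the Lax--Milgram lemma and Bogovski\u{\i}'s right inverse of the divergence.

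The theorems are stated in Section \ref{S2}. Section \ref{S3} contains the estimates for coefficients that are smooth in $x'$, and Section \ref{S4} contains the proof of the theorems. Two standard lemmas are proved in the Appendix.

\section{Main results}\label{S2}

Balls in $\bR^d$ and $\bR^{d-1}$ are written $B_r(x)$ and $B_r'(x')$, and the center is omitted when it is the origin. The letter $\Omega$ stands for $\bR^d$ in the interior case and for $\bR^d_+=\{x_1>0\}$ in the boundary case. We put $\Omega_r(x)=B_r(x)\cap\Omega$ and $B_r^+=B_r\cap\bR^d_+$.

The coefficients $A=(A^{\alpha\beta})$ are measurable $d\times d$ matrices on $\bR^d$ such that, for some $\lambda\in(0,1]$ and all $\xi_1,\ldots,\xi_d\in\bR^d$,
\begin{equation}\label{ell}
|A^{\alpha\beta}|\le\lambda^{-1},\qquad A^{\alpha\beta}\xi_\beta\cdot\xi_\alpha\ge\lambda\sum_{\alpha}|\xi_\alpha|^2.
\end{equation}
A weak solution is a pair $(u,p)\in W^{1,1}\times L^1$ satisfying \eqref{stokes} in the sense of distributions. We write $[h]_{C^\gamma_{x'}(E)}$ for the supremum of $|h(x)-h(y)|/|x-y|^\gamma$ over distinct $x,y\in E$ with $x_1=y_1$.

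\begin{definition}[{\cite[Definitions 2.1 and 5.1]{CD}}]
For $h\in L^1(\Omega_6)$ and $0<r\le1$, set
\begin{equation}\label{omega}
h_{x,r}(y_1)=\fint_{B_r'(x')}h(y_1,z')\,dz',\qquad
\omega_{h,x'}(r)=\sup_{x\in\Omega_4}\fint_{\Omega_r(x)}|h-h_{x,r}|\,dy.
\end{equation}
The function $h$ has \emph{partially Dini mean oscillation in $\Omega_4$} if $\int_0^1\omega_{h,x'}(r)\,dr/r<\infty$.
\end{definition}

\begin{theorem}\label{M1}
Let $(u,p)\in W^{1,1}(B_6)^d\times L^1(B_6)$ be a weak solution of \eqref{stokes} in $B_6$, where $f=(f_1,\ldots,f_d)\in L^1(B_6)$ and $f_1,g\in L^\infty(B_6)$.
\begin{enumerate}[$(a)$]
\item Suppose that $A$, $f$, and $g$ have partially Dini mean oscillation in $B_4$. Then
$$
(u,p)\in W^{1,\infty}(B_1)^d\times L^\infty(B_1),\qquad \hat U,D_2u,\ldots,D_du\in C(\overline{B_1})^d.
$$
Moreover, with $C=C(d,\lambda,\omega_{A,x'})$,
\begin{equation}\label{est}
\begin{aligned}
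\|(Du,p)\|_{L^\infty(B_1)}\le C\bigg(&\|(Du,p,f)\|_{L^1(B_6)}+\|(f_1,g)\|_{L^\infty(B_6)}\\
&+\int_0^1\frac{\omega_{f,x'}(r)+\omega_{g,x'}(r)}{r}\,dr\bigg).
\end{aligned}
\end{equation}
\item Suppose that $[A]_{C^{\gamma_0}_{x'}(B_6)}$, $[f]_{C^{\gamma_0}_{x'}(B_6)}$, and $[g]_{C^{\gamma_0}_{x'}(B_6)}$ are finite for some $\gamma_0\in(0,1)$. Then the conclusions of $(a)$ hold, and
$$
\hat U,D_2u,\ldots,D_du\in C^{\gamma_0}(\overline{B_1})^d.
$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{M2}
Theorem \ref{M1} remains true with $B_1^+,B_4^+,B_6^+$ in place of $B_1,B_4,B_6$, provided that $u=0$ on $B_6\cap\partial\bR^d_+$.
\end{theorem}

\begin{remark}
Theorems 2.2 and 5.2 of \cite{CD} assume in addition that $Du$, $p$, and $f$ lie in $L^{q_0}$ for some $q_0>1$, so they are contained in the statements above. For $W^{1,1}$ solutions, compare \cite[Remarks 2.6 and 5.5]{CD}. As in that paper, $f_2,\ldots,f_d$ need not be bounded or square integrable. We neither use nor reprove the weak type-$(1,1)$ estimates of \cite{CD}.
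\end{remark}

\section{Preliminary lemmas}\label{S3}

\begin{notation}
The relation $a\lesssim b$ means that $a\le Cb$, with $C$ depending only on $d$, $\lambda$, and any parameters shown as subscripts. For $x\in\overline\Omega$ we use the cylinders
$$
\cC_r(x)=\big((x_1-r,x_1+r)\times B_r'(x')\big)\cap\Omega.
$$
\end{notation}

It is convenient to treat $Du$ and $p$ as one unknown. Set
$$
Z=(D_1u,\ldots,D_du,p),\qquad F=(f_1,\ldots,f_d,g),
$$
and define a matrix $\cA=\cA(x)$, acting on $(\bR^d)^d\times\bR$, by
$$
\cA(\xi_1,\ldots,\xi_d,\pi)=\big(A^{1\beta}\xi_\beta+\pi e_1,\ldots,A^{d\beta}\xi_\beta+\pi e_d,\ e_\beta\cdot\xi_\beta\big).
$$
Its transpose has the same form, with the coefficients $(A^{\beta\alpha})^\top$.

Let $\cD=O\cap\Omega$ be one of the sets $\Omega_r(x)$ or $\cC_r(x)$, where $x\in\overline\Omega$ and $O$ is the full ball or cylinder. An \emph{$L^q$-pair} in $\cD$ is a field $Z=(Du,p)$ with $u\in W^{1,q}(\cD)^d$, $p\in L^q(\cD)$, and $u=0$ on $O\cap\partial\Omega$. It is an \emph{$L^q$-solution with data $F$} if it satisfies \eqref{stokes}. Equivalently, its flux $\sigma:=\cA Z-F$ satisfies
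\begin{equation}\label{weak}
\int_\cD\sigma\cdot(Dv,\pi)\,dx=0\quad\text{for all }v\in C_0^\infty(\cD)^d,\ \pi\in C_0^\infty(\cD).
\end{equation}
The first block of $\sigma$ is $\sigma_1=\hat U$, and its last entry is zero. To a solution we attach
$$
Q=(\sigma_1,D_2u,\ldots,D_du),\qquad Y=(\sigma,Z),
$$
so that every entry of $Q$ is an entry of $Y$. Since $D_\alpha\sigma_\alpha=0$ and $D_1D_iu=D_iD_1u$, there are constant matrices $\Gamma_i$, depending only on $d$, such that
\begin{equation}\label{D1}
D_1Q=\sum_{i=2}^d\Gamma_iD_iY.
\end{equation}

For $b\in\bR^d$ and $c\in\bR$, the linear system
\begin{equation}\label{lin}
A^{11}w+\pi e_1=b,\qquad w^1=c
\end{equation}
has a unique solution, and $|w|+|\pi|\lesssim|b|+|c|$. Indeed, the matrix $(A^{11}_{ij})_{i,j\ge2}$ is coercive by \eqref{ell}, so rows $2,\ldots,d$ determine $w^2,\ldots,w^d$. The first row then determines $\pi$. It follows that every vector $X=(\xi_1,\ldots,\xi_d,\pi)$ satisfies
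\begin{equation}\label{alg}
|X|\lesssim|\xi_2|+\cdots+|\xi_d|+|(\cA X)_1|+|(\cA X)_{d+1}|.
\end{equation}
In particular, every solution satisfies
\begin{equation}\label{ZQ}
|Z|\lesssim|Q|+|f_1|+|g|\quad\text{a.e.}
\end{equation}

The next two lemmas are standard; see the Appendix. Let $\cH(\cD)$ be the space of fields $(Dv,\pi)$ with $v\in W^{1,2}_0(\cD)^d$, $\pi\in L^2(\cD)$, and $\int_\cD\pi\,dx=0$, equipped with the $L^2$ norm.

\begin{lemma}\label{Ltwo}
For each bounded linear functional $\ell$ on $\cH(\cD)$, there is a unique $Z\in\cH(\cD)$ such that $\int_\cD\cA Z\cdot W\,dx=\ell(W)$ for all $W\in\cH(\cD)$. It satisfies $\|Z\|_{L^2(\cD)}\lesssim\|\ell\|$. If $\ell(W)=\int_\cD F\cdot W\,dx$ with $F=(f,g)\in L^2(\cD)$, then $Z$ is an $L^2$-solution with data $(f,g-\fint_\cD g)$.
\end{lemma}

\begin{lemma}\label{absorb}
Let $J\ge0$ be bounded on $[a,b]$, and let $m>0$ and $M\ge0$. If $J(s)\le\frac12J(t)+M(t-s)^{-m}$ whenever $a\le s<t\le b$, then $J(a)\le C(m)M(b-a)^{-m}$.
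\end{lemma}

The following estimate is the usual consequence of the method of difference quotients; compare \cite{CKV} and \cite[Section 4]{DKs}.

\begin{lemma}\label{smooth}
Write $\cC_r=\cC_r(x)$. Suppose that $|D^j_{x'}A|\le\Lambda$ in $\cC_2$ for $1\le j\le d+1$, and let $Z$ be an $L^2$-solution in $\cC_2$ with data $F$. Then
$$
\|Q\|_{L^\infty(\cC_1)}+\|D_{x'}Q\|_{L^\infty(\cC_1)}\lesssim_\Lambda M:=\|Z\|_{L^2(\cC_2)}+\sum_{j=0}^{d+1}\|D_{x'}^jF\|_{L^2(\cC_2)}.
$$
\end{lemma}

\begin{proof}
Either $u$ vanishes on the bottom of $\cC_2$, or there is no boundary condition and we may subtract from $u$ its mean. In both cases $\|u\|_{L^2(\cC_2)}\lesssim M$.

Let $1\le s<t\le2$. Take a smooth cutoff $\zeta$, equal to $1$ on $\cC_s$ and compactly supported in the full cylinder of radius $t$. For a pair $W=(Dv,\pi)$, write
$$
W^\zeta=(D(\zeta v),\zeta\pi)=\zeta W+[v],\qquad [v]=(vD_1\zeta,\ldots,vD_d\zeta,0).
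$$
Let $\delta_\tau$ be a difference quotient in a tangential direction, with small step $\tau$. Given $W\in\cH(\cC_t)$, extended by zero, we test \eqref{weak} with $(\delta_{-\tau}W)^\zeta$ and obtain
$$
\int\cA Z^\zeta\cdot\delta_{-\tau}W=\int(\zeta F+\cA[u])\cdot\delta_{-\tau}W-\int\sigma\cdot[\delta_{-\tau}v].
$$
Move the difference quotient off $W$ in the first two integrals, and use $\|\delta_{-\tau}v\|_{L^2}\le\|Dv\|_{L^2}$ in the third. Since $|D_{x'}A|\le\Lambda$, this gives
$$
\bigg|\int\cA\,\delta_\tau Z^\zeta\cdot W\bigg|\lesssim_{\Lambda,s,t}\|(u,Z,F,D_{x'}F)\|_{L^2(\cC_t)}\|W\|_{L^2(\cC_t)}.
$$
The function $\delta_\tau(\zeta p)$ has mean zero, so $\delta_\tau Z^\zeta\in\cH(\cC_t)$. Applying Lemma \ref{Ltwo} and letting $\tau\to0$, we find that $D_iZ$ is an $L^2$-pair in $\cC_s$ for $i\ge2$, and
$$
\|D_{x'}Z\|_{L^2(\cC_s)}\lesssim_{\Lambda,s,t}\|(u,Z,F,D_{x'}F)\|_{L^2(\cC_t)}.
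$$

Now $D_iZ$ is a solution with data $D_iF-(D_i\cA)Z$, so the argument can be repeated. After $d+1$ steps on shrinking cylinders, we have $\|D^j_{x'}Y\|_{L^2(\cC_1)}\lesssim_\Lambda M$ for $j\le d+1$. Write $\cC_1=I\times B_1'(x')$, where $1\le|I|\le2$. By \eqref{D1}, the norm of $Q$ in $W^{1,2}(I;W^{d,2}(B_1'(x')))$ is $\lesssim_\Lambda M$. This space embeds in $L^\infty(I;W^{1,\infty}(B_1'(x')))$, which proves the lemma.
\end{proof}

When $A$ depends only on $x_1$, the $L^2$ norms of the data can be replaced by $L^1$ norms. The first correction in the proof is modeled on the one made in \cite[proof of Lemma 4.1]{CD} for data depending only on $x_1$.

\begin{lemma}\label{Lone}
Suppose that $A=A(x_1)$, and let $Z$ be an $L^1$-solution in $\cC_{2R}(x)$ with data $F$. Then, whenever the right-hand side is finite,
$$
R\|D_{x'}Q\|_{L^\infty(\cC_R(x))}\lesssim\|Q\|_{L^\infty(\cC_{2R}(x))}+\sum_{j=0}^{2d+3}R^{j-d}\|D_{x'}^jF\|_{L^1(\cC_{2R}(x))}.
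$$
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Let $M$ denote the sum over $j$, let $a$ be the height of the bottom of $\cC_2=\cC_2(x)$, and set
$$
Ph(y)=\int_a^{y_1}h(\tau,y')\,d\tau.
$$
The operator $P$ commutes with $D_{x'}$ and is bounded on $L^1(\cC_2)$. The embedding $W^{d,1}(B_2')\subset L^\infty(B_2')$ gives
\begin{equation}\label{P}
\|Ph\|_{L^\infty(\cC_2)}\lesssim\sum_{j=0}^d\|D^j_{x'}h\|_{L^1(\cC_2)}.
\end{equation}

We first remove $f_1$ and $g$. Let $(w,\pi)$ solve \eqref{lin} at each point, with $(b,c)=(f_1,g)$. Since $A=A(x_1)$, we have $|D^j_{x'}(w,\pi)|\lesssim|D^j_{x'}F|$. The function $Pw$ vanishes on the bottom of $\cC_2$, so
$$
V=(D(Pw),\pi)=(w,PD_2w,\ldots,PD_dw,\pi)
$$
is an $L^1$-pair. Hence $\tilde Z=Z-V$ is a solution with data $F-\cA V=:(h_1,\ldots,h_d,k)$, and by \eqref{lin},
$$
h_1=-\sum_{i=2}^dA^{1i}PD_iw,\qquad k=-\sum_{i=2}^dPD_iw^i.
$$

We next remove $h_2,\ldots,h_d$. Put $m=P\sum_{i=2}^dD_ih_i$. Then $D_\alpha h_\alpha=D_1(h_1+m)$, so $\tilde Z$ is also a solution with data
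$$
\tilde F=(h_1+m,0,\ldots,0,k).
$$
For these data, the field attached to $\tilde Z$ is $\tilde Q=Q-(m,PD_2w,\ldots,PD_dw)$.

The tangential derivatives of $h_2,\ldots,h_d$ of order at most $2d+2$ have $L^1$ norm $\lesssim M$. Thus \eqref{P} yields
$$
\|D_{x'}^j\tilde F\|_{L^\infty(\cC_2)}+\|D_{x'}^j(Q-\tilde Q)\|_{L^\infty(\cC_2)}\lesssim M,\qquad 0\le j\le d+1.
$$
By \eqref{ZQ}, $|\tilde Z|\lesssim\|Q\|_{L^\infty(\cC_2)}+M$. In particular $\tilde Z$ is an $L^2$-solution. Lemma \ref{smooth} now gives the required bound for $D_{x'}\tilde Q$, and hence for $D_{x'}Q$.
\end{proof}

\section{Proof of Theorems \ref{M1} and \ref{M2}}\label{S4}

The two theorems are proved together, with $\Omega=\bR^d$ or $\Omega=\bR^d_+$.

\subsection{A priori estimates}

In this subsection $T\in\{2,3\}$, the coefficients and the data $F\in L^1$ are given on $\Omega_5$, and $Z$ is an $L^1$-solution in $\Omega_T$. We write $\omega_h$ for the modulus in \eqref{omega} with the supremum taken only over $x\in\Omega_3$.

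For $\theta\in C_0^\infty(B_1')$, set
$$
S_r^\theta h(x)=\int\theta(z')h(x_1,x'+rz')\,dz'.
$$
These operators commute with each other, with derivatives, and with multiplication by functions of $x_1$. They also preserve the boundary condition. Integration by parts and \eqref{D1} give
\begin{equation}\label{DS}
rD_iS_r^\theta=-S_r^{D_i\theta}\quad(i\ge2),\qquad rD_1S_r^\theta Q=-\sum_{i=2}^d\Gamma_iS_r^{D_i\theta}Y.
\end{equation}
Fix a nonnegative $\phi\in C_0^\infty(B_1')$ with integral $1$, and write $S_r=S_r^\phi$. We will use the elementary bounds
\begin{equation}\label{S}
\|S_rh\|_{L^\infty(\Omega_s)}\le\|h\|_{L^\infty(\Omega_{s+r})},\qquad
\|h-S_rh\|_{L^\infty(\Omega_s)}\le r\|D_{x'}h\|_{L^\infty(\Omega_{s+r})}.
\end{equation}
For $0<s\le T-\frac14$ and $0<r\le\frac18$, define
$$
\Phi(s,r)=r\|D_{x'}S_rQ\|_{L^\infty(\Omega_s)}.
$$
Finally, we introduce the weak norm
$$
\|Y\|_{*,T}=\sup\bigg\{\int Y\cdot\varphi\,dx:\ \varphi\in C_0^\infty(\Omega_T),\ |\varphi|+|D_{x'}\varphi|\le1\bigg\}\le\|Y\|_{L^1(\Omega_T)}.
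$$

The first lemma uses the equation only through \eqref{D1}.

\begin{lemma}\label{moll}
Let $0<s\le T-\frac14$.
\begin{enumerate}[$(i)$]
\item For $0<r\le\frac18$, we have $S_rQ\in C(\overline{\Omega_s})$ and
$$
\|S_rQ\|_{L^\infty(\Omega_s)}+\Phi(s,r)\lesssim r^{-d-1}\|Y\|_{*,T}.
$$
\item If $0<\rho\le\frac18$ and $s+\rho\le T-\frac14$, then there is $r\in(\rho/2,\rho)$ such that
$$
\|Q-S_rQ\|_{L^\infty(\Omega_s)}\lesssim\int_0^\rho\Phi(s+\rho,\tau)\,\frac{d\tau}{\tau}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $x\in\Omega_s$ and $I=(x_1,x_1+r)$. Test $Y$ against $\chi(y_1)r^{1-d}\theta((y'-x')/r)$, and take the supremum over vector-valued $\chi\in C_0^\infty(I)$ with $|\chi|\le1$. This gives
$$
\int_I|S_r^\theta Y(y_1,x')|\,dy_1\lesssim_\theta r^{-d}\|Y\|_{*,T}.
$$
We use this for $\theta$ and for each $D_i\theta$. By \eqref{DS}, for a.e.\ $x\in\Omega_s$,
$$
|S_r^\theta Q(x)|\le\frac1r\int_I\big(|S_r^\theta Q|+r|D_1S_r^\theta Q|\big)(y_1,x')\,dy_1\lesssim_\theta r^{-d-1}\|Y\|_{*,T}.
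$$
The choices $\theta=\phi$ and $\theta=D_i\phi$ give the estimate. In particular $D_{x'}S_rQ$ is bounded. By \eqref{DS}, $|D_1S_rQ|$ is dominated by an integrable function of $x_1$ alone, namely a multiple of the $L^1$ norm of $Y(x_1,\cdot)$. Hence $S_rQ$ has a uniformly continuous representative on $\Omega_s$.

$(ii)$ The integral in the statement equals $\int_{\rho/2}^\rho\sum_{k\ge0}\Phi(s+\rho,2^{-k}r)\,dr/r$. We can therefore choose $r\in(\rho/2,\rho)$ for which this sum is at most twice the integral. The identity
$$
S_\tau-S_{\tau/2}=(1-S_{\tau/2})S_\tau-(1-S_\tau)S_{\tau/2}
$$
and \eqref{S} show that, for $\tau\le\rho$,
$$
\|S_\tau Q-S_{\tau/2}Q\|_{L^\infty(\Omega_s)}\le\tfrac12\Phi(s+\rho,\tau)+2\Phi(s+\rho,\tau/2).
$$
Sum over $\tau=2^{-k}r$, $k\ge0$, and use that $S_\tau Q\to Q$ in $L^1(\Omega_s)$ as $\tau\to0$.
\end{proof}

We now prove the precise form of \eqref{idea}.

\begin{lemma}\label{key}
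For each $L\ge2$ there are $K\ge2L$ and $C_L$, depending only on $d$, $\lambda$, and $L$, with the following property. If $0<s<t\le T-\frac14$, $0<Kr\le t-s\le\frac14$, and $Z\in L^\infty(\Omega_t)$, then
$$
\Phi(s,r)\le\frac{\Phi(t,r)+\Phi(t,Lr)}{L}+C_L\big(\omega_A(Kr)\|Z\|_{L^\infty(\Omega_t)}+\omega_F(Kr)\big).
$$
\end{lemma}

\begin{proof}
Let $K\ge\max\{8,2L\}$, to be fixed below, and put
$$
R=Kr/8,\qquad\mu=\omega_A(Kr)\|Z\|_{L^\infty(\Omega_t)}+\omega_F(Kr).
$$
From the identity $D_{x'}S_rQ=S_r(D_{x'}S_{Lr}Q)+(1-S_{Lr})D_{x'}S_rQ$ and \eqref{S}, we get
\begin{equation}\label{k1}
\Phi(s,r)\le L^{-1}\Phi(t,Lr)+Lr^2\|D_{x'}^2S_rQ\|_{L^\infty(\Omega_{s+Lr})}.
\end{equation}

Fix $x\in\Omega_{s+Lr}$, so that $\Omega_{4R}(x)\subset\Omega_t$. Set $\bar\cA=\cA_{x,Kr}$ and $\bar F=F_{x,Kr}$. These depend only on the first variable, and the averaged coefficients satisfy \eqref{ell}. We have
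$$
\sigma=\bar\cA Z-\bar F-G,\qquad\text{where }G=(\bar\cA-\cA)Z+F-\bar F,
$$
and $\|G\|_{L^1(\Omega_{4R}(x))}\lesssim R^d\mu$ by the definition of the moduli.

For $i\ge2$, the operator $D_iS_r$ commutes with $\bar\cA$ and annihilates $\bar F$. Therefore $D_iS_rZ$ is an $L^1$-solution in $\cC_{2R}(x)$ for the matrix $\bar\cA$, with data $D_iS_rG$ and flux $D_iS_r\sigma$. The field attached to it is thus $D_iS_rQ$. Since $2\sqrt2R+r\le4R$, its data satisfy
$$
\|D_{x'}^jD_iS_rG\|_{L^1(\cC_{2R}(x))}\lesssim r^{-j-1}R^d\mu,\qquad0\le j\le2d+3.
$$
We apply Lemma \ref{Lone} and multiply by $r^2/R$. As $x$ and $i$ are arbitrary, we obtain
$$
r^2\|D_{x'}^2S_rQ\|_{L^\infty(\Omega_{s+Lr})}\le C_0K^{-1}\Phi(t,r)+C_0K^{2d+2}\mu,
$$
where $C_0=C_0(d,\lambda)\ge2$. Insert this in \eqref{k1} and take $K=C_0L^2$.
\end{proof}

Set
$$
J(s)=\|Z\|_{L^\infty(\Omega_s)}+\int_0^{1/8}\Phi(s,r)\,\frac{dr}{r},\qquad
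N(F)=\|(f_1,g)\|_{L^\infty(\Omega_3)}+\int_0^1\omega_F(r)\,\frac{dr}{r}.
$$

\begin{lemma}\label{apriori}
Suppose that $A$ and $F$ are smooth on $\overline{\Omega_5}$, and that $\omega_A\le\omega_0$, where $\int_0^1\omega_0(r)\,dr/r<\infty$. If $Z$ is an $L^2$-solution in $\Omega_T$, then
$$
J(T-\tfrac12)\lesssim_{\omega_0}M:=\|Y\|_{*,T}+N(F).
$$
\end{lemma}

\begin{proof}
Lemma \ref{smooth}, rescaled to small cylinders, and \eqref{ZQ} show that $Z$ and $D_{x'}Q$ are bounded in $\Omega_{T-1/8}$. Hence $J(T-\frac14)<\infty$.

Let $T-\frac12\le s<t\le T-\frac14$. Put $\rho=\kappa(t-s)/(2K)$, where $K$ is given by Lemma \ref{key}, and $L\ge2$ and $\kappa\in(0,1]$ will be chosen below. By \eqref{ZQ} and both parts of Lemma \ref{moll},
$$
J(s)\le C_1\int_0^\rho\Phi(s+\rho,r)\,\frac{dr}{r}+C_1\rho^{-d-1}M,\qquad C_1=C_1(d,\lambda)\ge1.
$$
For $r\le\rho$, Lemma \ref{key} applies with $s+\rho$ in place of $s$. Integrating it against $dr/r$, and noting that $L\rho\le\frac18$ and $K\rho\le\kappa$, we get
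$$
\int_0^\rho\Phi(s+\rho,r)\,\frac{dr}{r}\le\bigg(\frac2L+C_L\int_0^\kappa\omega_0(r)\,\frac{dr}{r}\bigg)J(t)+C_LM.
$$
Take $L=8C_1$, and then $\kappa$ so small that $C_1C_L\int_0^\kappa\omega_0(r)\,dr/r\le\frac14$. Then
$$
J(s)\le\tfrac12J(t)+C(d,\lambda,\omega_0)M(t-s)^{-d-1},
$$
and Lemma \ref{absorb} finishes the proof.
\end{proof}

\subsection{Proof of assertion $(a)$}

Let $Z=(Du,p)$ be the given solution in $\Omega_6$. Let $M_0$ be the expression in parentheses in \eqref{est}, with $\Omega_6$ in place of $B_6$. In this subsection, implicit constants may also depend on $\omega_0:=2\omega_{A,x'}$, but not on $\ve$.

\emph{Step 1: Smoothing.} Fix a nonnegative $\eta\in C_0^\infty(B_1^+)$ with integral $1$, and set
$$
h_{\pm\ve}(x)=\int\eta(z)h(x\pm\ve z)\,dz,\qquad 0<\ve<1.
$$
Then $A_\ve$, $F_\ve$, and $\sigma_\ve$ are smooth on $\overline{\Omega_5}$. Moreover, $A_\ve$ satisfies \eqref{ell}, and $\sigma_\ve$ satisfies \eqref{weak} in $\Omega_5$. For $x\in\Omega_3$ and $z\in B_1^+$, we have
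$$
x+\ve z\in\Omega_4,\qquad\Omega_r(x)+\ve z\subset\Omega_r(x+\ve z),\qquad|\Omega_r(x+\ve z)|\le2|\Omega_r(x)|.
$$
Hence $\omega_{h_\ve}\le2\omega_{h,x'}$ by Fubini's theorem. In particular, $\omega_{A_\ve}\le\omega_0$ and $N(F_\ve)\lesssim M_0$.

In the boundary case, extend $(u,p)$ by zero to $B_6$. Then $u\in W^{1,1}(B_6)^d$, and $u_{-\ve}$ vanishes on $\{x_1=0\}$. In both cases, therefore, $Z_{-\ve}$ is a smooth pair in $\Omega_3$ that converges to $Z$ in $L^1(\Omega_3)$. The residual
$$
E^\ve=\mathbf 1_{\Omega_2}\big(\cA_\ve Z_{-\ve}-F_\ve-\sigma_\ve\big)
$$
is a bounded function. It tends to zero in $L^1$, because $\cA_\ve\to\cA$ boundedly and in measure. By Lemma \ref{Ltwo}, there is $V^\ve\in\cH(\Omega_3)$ such that
\begin{equation}\label{V}
\int\cA_\ve V^\ve\cdot W=\int E^\ve\cdot W\qquad\text{for all }W\in\cH(\Omega_3).
\end{equation}
It is a solution with data $E^\ve-(0,c_\ve)$, where $c_\ve$ is a constant and $|c_\ve|\lesssim\|E^\ve\|_{L^1}$. Put
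$$
Z^\ve=Z_{-\ve}-V^\ve,\qquad F^\ve=F_\ve+(0,c_\ve).
$$
In $\Omega_2$ we have
\begin{equation}\label{flux}
\cA_\ve Z^\ve-F^\ve=\sigma_\ve-\big(\cA_\ve V^\ve-E^\ve+(0,c_\ve)\big),
\end{equation}
and both terms on the right satisfy \eqref{weak}. Thus $Z^\ve$ is an $L^2$-solution in $\Omega_2$, with the smooth coefficients $A_\ve$ and the smooth data $F^\ve$. We denote the associated quantities by $Y^\ve$, $Q^\ve$, and $J^\ve$.

\emph{Step 2: The correction is small in the weak norm.} We claim that
\begin{equation}\label{dual}
\|(\cA_\ve V^\ve,V^\ve)\|_{*,2}\lesssim\|E^\ve\|_{L^1}.
\end{equation}
Let $\varphi=(\varphi_1,\varphi_2)\in C_0^\infty(\Omega_2)$ satisfy $|\varphi|+|D_{x'}\varphi|\le1$, and set $G=\cA_\ve^\top\varphi_1+\varphi_2$. Then $G$ is smooth, $|G|\lesssim1$, and $\omega_G(r)\lesssim\omega_0(r)+r$. The last bound follows from the identity
$$
(ab)(y)-(ab)_{x,r}(y_1)=\big(a(y)-a_{x,r}(y_1)\big)b(y)+\fint_{B_r'(x')}a(y_1,z')\big(b(y)-b(y_1,z')\big)\,dz'.
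$$

By Lemma \ref{Ltwo}, there is $W\in\cH(\Omega_3)$ with $\int\cA_\ve^\top W\cdot V=\int G\cdot V$ for all $V\in\cH(\Omega_3)$. It is an $L^2$-solution for the matrix $\cA_\ve^\top$ with data $G-(0,c)$, where $c$ is a constant and $\|W\|_{L^2(\Omega_3)}+|c|\lesssim1$. Lemma \ref{apriori} with $T=3$ gives $\|W\|_{L^\infty(\Omega_2)}\lesssim1$. By \eqref{V},
$$
\int(\cA_\ve V^\ve,V^\ve)\cdot\varphi=\int G\cdot V^\ve=\int\cA_\ve V^\ve\cdot W=\int_{\Omega_2}E^\ve\cdot W\lesssim\|E^\ve\|_{L^1},
$$
which proves \eqref{dual}.

\emph{Step 3: Passing to the limit.} From now on $T=2$. By \eqref{flux} and \eqref{dual}, $\|Y^\ve-Y\|_{*,2}\to0$. Lemma \ref{apriori} therefore gives
$$
\limsup_{\ve\to0}J^\ve(\tfrac32)\lesssim\|Y\|_{L^1(\Omega_2)}+M_0\lesssim M_0.
$$
Also, $Z^\ve\to Z$ and $D_{x'}S_rQ^\ve\to D_{x'}S_rQ$ as distributions in $\Omega_{3/2}$, for each $r\le\frac18$. The $L^\infty$ norm is lower semicontinuous under this convergence, so Fatou's lemma yields
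\begin{equation}\label{final}
\|Z\|_{L^\infty(\Omega_{3/2})}+\int_0^{1/8}\Phi(\tfrac32,r)\,\frac{dr}{r}\lesssim M_0.
\end{equation}
This proves \eqref{est} and shows that $(u,p)\in W^{1,\infty}(\Omega_1)^d\times L^\infty(\Omega_1)$. Finally, let $\rho\to0$ in Lemma \ref{moll}$(ii)$ with $s=\frac{11}{8}$. By \eqref{final}, $Q$ is the limit in $L^\infty(\Omega_{11/8})$ of a sequence of functions $S_rQ$, which are continuous up to the boundary by Lemma \ref{moll}$(i)$. Hence $Q\in C(\overline{\Omega_{11/8}})$. \qed

\subsection{Proof of assertion $(b)$}

Here $C$ may depend on $\gamma_0$, the coefficients, the data, and the solution. The hypothesis gives $\omega_{A,x'}(r)+\omega_{F,x'}(r)\le Cr^{\gamma_0}$, so assertion $(a)$ applies. By \eqref{final}, $Z$ and $Q$ are bounded in $\Omega_{3/2}$. Thus $\Phi(\frac{11}8,r)\le C$ by \eqref{DS}. For $\ve>0$, the function
$$
H(s)=\sup_{0<r\le1/8}(r+\ve)^{-\gamma_0}\Phi(s,r),\qquad\tfrac54\le s\le\tfrac{11}8,
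$$
is therefore bounded. Choose $L\ge2$ with $L^{-1}+L^{\gamma_0-1}\le\frac12$, and let $s<t$. When $Kr\le t-s$, we use Lemma \ref{key} and the inequality $Lr+\ve\le L(r+\ve)$. When $Kr>t-s$, we use $\Phi\le C$. Together these give
$$
H(s)\le\tfrac12H(t)+C(t-s)^{-\gamma_0},
$$
with $C$ independent of $\ve$. Applying Lemma \ref{absorb} and letting $\ve\to0$, we get $\Phi(\frac54,r)\le Cr^{\gamma_0}$. By Lemma \ref{moll}$(ii)$, for every $\rho\le\frac18$ there is $r\in(\rho/2,\rho)$ such that
\begin{equation}\label{h1}
|Q-S_rQ|+\rho|D_{x'}S_rQ|\le C\rho^{\gamma_0}\quad\text{in }\Omega_{9/8}.
\end{equation}
Taking $\rho=|x-y|$ for nearby points with $x_1=y_1$, we see that $[Q]_{C^{\gamma_0}_{x'}(\Omega_{9/8})}\le C$.

It remains to treat the variable $x_1$. For $x,y\in\Omega_{9/8}$ outside a null set, with $x_1=y_1$, we have
$$
\cA(x)\big(Z(x)-Z(y)\big)=\sigma(x)-\sigma(y)+F(x)-F(y)-\big(\cA(x)-\cA(y)\big)Z(y).
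$$
Recall that $\sigma_1$ and $D_{x'}u$ make up $Q$, and that the last entry of $\sigma$ is zero. Hence \eqref{alg} gives $|Z(x)-Z(y)|\le C|x-y|^{\gamma_0}$. The same bound follows for $\sigma=\cA Z-F$, and so for $Y$. Since $D_i\phi$ has mean zero, \eqref{DS} now gives
\begin{equation}\label{h2}
r|D_1S_rQ|\le Cr^{\gamma_0}\quad\text{a.e. in }\Omega_1,\qquad0<r\le\tfrac18.
\end{equation}
For arbitrary $x,y\in\Omega_1$ with $\rho=|x-y|\le\frac18$, estimates \eqref{h1} and \eqref{h2} and the convexity of $\Omega_1$ yield $|Q(x)-Q(y)|\le C|x-y|^{\gamma_0}$. As $Q$ is bounded, $Q\in C^{\gamma_0}(\overline{\Omega_1})$. This completes the proof of Theorems \ref{M1} and \ref{M2}. \qed

\section{Appendix}

For completeness we include the usual proofs of Lemmas \ref{Ltwo} and \ref{absorb}.

\begin{proof}[Proof of Lemma \ref{Ltwo}]
We use Bogovski\u{\i}'s theorem \cite[Lemma III.3.1]{Ga}. If a bounded domain $\cD$ is star-shaped with respect to a ball of radius $\varrho$, then there is a linear map $\mathcal B$ from the mean zero functions in $L^2(\cD)$ to $W_0^{1,2}(\cD)^d$ such that
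$$
\Div\mathcal Bh=h,\qquad\|D\mathcal Bh\|_{L^2}\le C\|h\|_{L^2},
$$
where $C$ depends only on $d$ and an upper bound for $\operatorname{diam}\cD/\varrho$. Our sets $\cD$ are convex, have diameter at most $3r$, and contain a ball of radius $r/2$. Thus $C=C(d)$.

Write $a(u,v)=\int A^{\alpha\beta}D_\beta u\cdot D_\alpha v$ and $\ell(Dv,\pi)=\ell_0(v)+\int h\pi$, where $h$ has mean zero. The problem is to solve
$$
\Div u=h,\qquad a(u,v)+\int p\Div v=\ell_0(v)\quad\text{for all }v\in W_0^{1,2}(\cD)^d.
$$
By the Lax--Milgram lemma, there is a unique divergence free $u_0\in W_0^{1,2}(\cD)^d$ such that $u=u_0+\mathcal Bh$ satisfies $a(u,v)=\ell_0(v)$ for all divergence free $v$. By the Riesz representation theorem, there is a unique $p$ of mean zero such that $\int p\pi=\ell_0(\mathcal B\pi)-a(u,\mathcal B\pi)$ for all $\pi$ of mean zero. Every $v$ is the sum of a divergence free field and $\mathcal B\Div v$, so $(u,p)$ is the unique solution. The construction gives the stated bound. When $\ell(W)=\int F\cdot W$, we have $h=g-\fint_\cD g$, which is the last assertion.
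\end{proof}

\begin{proof}[Proof of Lemma \ref{absorb}]
This is the argument of \cite[Chapter V, Lemma 3.1]{Gi}. Define $\tau\in(0,1)$ by $\tau^m=3/4$, and put $s_k=b-\tau^k(b-a)$. Applying the hypothesis to consecutive points gives
$$
J(a)\le2^{-n}J(s_n)+M(1-\tau)^{-m}(b-a)^{-m}\sum_{k=0}^{n-1}(2/3)^k.
$$
Now let $n\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} H. Brezis, \emph{On a conjecture of J. Serrin}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. \textbf{19} (2008), 335--338.

\bibitem{CKV} M. Chipot, D. Kinderlehrer, and G. Vergara-Caffarelli, \emph{Smoothness of linear laminates}, Arch. Rational Mech. Anal. \textbf{96} (1986), 81--96.

\bibitem{CD} J. Choi and H. Dong, \emph{Gradient estimates for Stokes systems with Dini mean oscillation coefficients}, J. Differential Equations \textbf{266} (2019), 4451--4509; arXiv:1803.05560.

\bibitem{CD2} J. Choi and H. Dong, \emph{Gradient estimates for Stokes systems in domains}, arXiv:1805.02506.

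\bibitem{CDX} J. Choi, H. Dong, and L. Xu, \emph{Gradient estimates for Stokes and Navier-Stokes systems with piecewise DMO coefficients}, arXiv:2105.05429.

\bibitem{D12} H. Dong, \emph{Gradient estimates for parabolic and elliptic systems from linear laminates}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 119--149.

\bibitem{DEK} H. Dong, L. Escauriaza, and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators: Part II}, Math. Ann. \textbf{370} (2018), 447--489.

\bibitem{DKs} H. Dong and D. Kim, \emph{$L_q$-estimates for stationary Stokes system with coefficients measurable in one direction}, arXiv:1604.02690.

\bibitem{DKw} H. Dong and D. Kim, \emph{Weighted $L_q$-estimates for stationary Stokes system with partially BMO coefficients}, J. Differential Equations \textbf{264} (2018), 4603--4649.

\bibitem{DK11} H. Dong and S. Kim, \emph{Partial Schauder estimates for second-order elliptic and parabolic equations}, Calc. Var. Partial Differential Equations \textbf{40} (2011), 481--500.

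\bibitem{DK17} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations \textbf{42} (2017), 417--435.

\bibitem{DKr} H. Dong and S. Kim, \emph{Partial Schauder estimates for second-order elliptic and parabolic equations: a revisit}, arXiv:1502.00886.

\bibitem{DX} H. Dong and L. Xu, \emph{Gradient estimates for divergence form elliptic systems arising from composite material}, arXiv:1903.09914.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{Gi} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Ann. of Math. Stud. 105, Princeton University Press, 1983.

\bibitem{Li} Y. Y. Li, \emph{On the $C^1$ regularity of solutions to divergence form elliptic systems with Dini-continuous coefficients}, Chin. Ann. Math. Ser. B \textbf{38} (2017), 489--496.

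\bibitem{Tr} N. S. Trudinger, \emph{A new approach to the Schauder estimates for linear elliptic equations}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 52--59.

\end{thebibliography}

\end{document}
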